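# Universal $T^6$ law for the friction force on a quantum impurity in one-dimensional liquids at arbitrary interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a subsonic impurity in a spinless one-dimensional quantum liquid, with no restriction on the interaction in the liquid or on the impurity coupling. The low-temperature friction force is generically proportional to $T^4$, with a prefactor that vanishes together with the phonon backscattering amplitude. We show that at every simple zero of this amplitude the force is proportional to $T^6$. We express its coefficient, and the whole crossover between the two laws, through the equation of state and the zero-temperature dispersion of the impurity. The $T^6$ law previously found for weakly interacting fermions follows as a special case. We evaluate the force for a weakly coupled impurity in an arbitrary liquid, for the Lieb-Liniger gas at any repulsion near the Yang-Gaudin point, and for weakly interacting bosons at any mass ratio. The mobility has an asymmetric peak of height proportional to $T^{-6}$, which we obtain in closed form.

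## I. Introduction

A slow impurity in a quantum liquid loses momentum only by scattering thermal excitations [1]. In one dimension, its dissipationless motion through a strongly repulsive Bose gas has recently been observed [2].

Castro Neto and Fisher [3] showed that the friction force in one dimension behaves as $T^4$. The prefactor contains the square of a two-phonon amplitude $\Gamma$, which was later expressed through the impurity dispersion at any interaction [4–6]. This amplitude vanishes identically in the integrable Yang-Gaudin model [7]. In nonintegrable systems it can be tuned through zero.

The force at such a zero has been studied in two perturbative limits. For a weakly coupled impurity among weakly interacting bosons, Petković and Ristivojevic [8] found a $T^8$ law, which they noted fails at the lowest temperatures. For a weakly coupled impurity among weakly interacting fermions, or strongly interacting bosons, Petković [9] found a $T^6$ law and asked whether it survives at arbitrary interaction. Later work on strong impurity coupling [10] addresses other regimes and, to our knowledge, the question has remained open.

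Here we answer it affirmatively and determine the coefficient. Section II specifies the model. In Sec. III we show that the three-phonon amplitudes at a zero of $\Gamma$ are derivatives of $\Gamma$ along the two characteristics of the flow. Section IV contains the main result, Eqs. (17) and (18). In Sec. V we treat a weakly coupled impurity and recover the microscopic result of Ref. [9]. Section VI is devoted to bosons at arbitrary repulsion, and Sec. VII to the mobility. We discuss the results in Sec. VIII and collect two calculations in the appendices.

## II. Model

We set $\hbar=k_B=1$ and consider spinless bosons or fermions together with one impurity,

$$
H=\sum_j\frac{p_j^2}{2m}+\sum_{i<j}U(x_i-x_j)+\frac{P^2}{2M}+\sum_jG(X-x_j).\tag{1}
$$

Both potentials are even and short ranged, and neither has to be weak. The liquid has density $n$, chemical potential $\mu(n)$, sound velocity $v=(n\partial_n\mu/m)^{1/2}$ and Luttinger parameter $K=\pi n/mv$. We denote by $\varepsilon(P,n)$ the lowest energy at total momentum $P$, measured from the ground state without the impurity. The impurity velocity is $V=\partial_P\varepsilon$.

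We rely on the usual premises of the mobile impurity theory [5, 6, 11]:

1. At low energies the host is a single-component Luttinger liquid.
2. Near the momentum considered, $\varepsilon$ is smooth, $|V|<v$, and the dressed impurity has no other low-energy state. Processes transferring the momentum $2\pi n$ are then activated.
3. Operators localized at the impurity can be expanded in the density and velocity of the liquid and their gradients, with coefficients smooth in $P$.

Estimates in powers of $T$ refer to $T\to0$ at fixed parameters. They are written in microscopic units and ignore logarithms.

The deviations of density and velocity from equilibrium define two chiral fields,

$$
\delta n=\sqrt K\,(J_++J_-),\qquad u=\frac{v\sqrt K}{n}\,(J_+-J_-),\tag{2}
$$

with the quadratic Hamiltonian $\pi v\int dx\,(J_+^2+J_-^2)$. If $W(P,q)\,dq$ is the rate of the transitions $P\to P+q$, the friction force is

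$$
F=\int dq\,q\,W(P,q).\tag{3}
$$

## III. Scattering amplitude

### A. Impurity in a smooth flow

We first place the impurity in a slowly varying flow of finite amplitude. Its momentum in the local rest frame is $p=P-Mu$. By Galilean invariance its energy is $E(P;n,u)=\varepsilon(p,n)+pu+Mu^2/2$. To first order in gradients, $\dot X=u+V$ and $\dot P=-\partial_xE$. Together with the Euler equation $\partial_tu+u\partial_xu=-(v^2/n)\partial_xn$, this gives

$$
\dot p=\frac{v^2\mathcal M}{n}\,\partial_xn-p\,\partial_xu,\qquad \mathcal M=M-\frac{n\,\partial_n\varepsilon}{v^2}.\tag{4}
$$

The Riemann invariants $r_\pm=\frac12\left(\int v\,dn/n\pm u\right)$, measured from equilibrium, are constant along $dx/dt=u\pm v$. On the trajectory of the impurity we therefore have $\dot r_\pm=(V\mp v)\partial_xr_\pm$, and Eq. (4) becomes

$$
\dot p=\lambda_+\dot r_++\lambda_-\dot r_-,\qquad \lambda_\pm=\frac{p\mp\mathcal Mv}{v\mp V}.\tag{5}
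$$

Any function of $(p,r_+,r_-)$ evolves according to $d/dt=\dot r_+\nabla_++\dot r_-\nabla_-$, where

$$
\nabla_\pm=\frac{\partial}{\partial r_\pm}+\lambda_\pm\partial_p,\qquad[\nabla_-,\nabla_+]=\Omega\,\partial_p,\qquad\Omega=\nabla_-\lambda_+-\nabla_+\lambda_-.\tag{6}
$$

On functions of $p$ and $n$ alone, $\partial/\partial r_\pm=(n/v)\partial_n$. A wave running in one direction returns the impurity to its initial momentum. Two counterpropagating waves do not, unless $\Omega=0$. For classical wave packets and solitons, $\Omega\equiv0$ is Kamchatnov's condition of asymptotic integrability [12].

We remove the reversible part of Eq. (5) by introducing a dressed momentum $\Pi(p,r_+,r_-)$. It is defined by

$$
\nabla_+\Pi=0,\qquad \nabla_-\Pi\big|_{r_+=0}=0,\qquad\Pi(p,0,0)=p.
$$

Then $\dot\Pi=(\nabla_-\Pi)\dot r_-$, and the commutator (6) gives $\nabla_+(\nabla_-\Pi)=-\Omega\,\partial_p\Pi$. In the coordinates $(\Pi,r_+,r_-)$, the operator $\nabla_+$ is $\partial/\partial r_+$ everywhere, and $\nabla_-$ is $\partial/\partial r_-$ at $r_+=0$. Integration therefore yields

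$$
\dot\Pi=-\dot r_-\int_0^{r_+}dr_+'\,\Omega\,\partial_p\Pi .
$$

Expanding the integrand and using $\partial_p\Pi=1+O(r)$, we find

$$
\dot\Pi=-\left[\Omega\,r_++\tfrac12(\nabla_+\Omega)\,r_+^2+(\nabla_-\Omega)\,r_+r_-\right]\dot r_-+O(\Omega r^2\dot r,\;r^3\dot r).\tag{7}
$$

The coefficients are evaluated at $p=\Pi$ and at the equilibrium density.

We now define

$$
\Gamma(P,n)=\frac{\pi(v^2-V^2)}{2mn}\,\Omega,\tag{8}
$$

$$
\Gamma_\pm=\sqrt K\left(\partial_n+\frac vn\lambda_\pm\partial_P\right)\Gamma,\qquad\Gamma_P=\partial_P\Gamma.\tag{9}
$$

Appendix B shows that $\Gamma$ is the known two-phonon amplitude [5, 6]. Since $r_\pm=(v\sqrt K/n)J_\pm+O(J^2)$, Eq. (7) takes the form

$$
\dot\Pi=-\frac{2v}{v^2-V^2}\left[\Gamma J_+\dot J_-+\tfrac12\Gamma_+J_+^2\dot J_-+\tfrac12\Gamma_-J_+\frac{dJ_-^2}{dt}\right].\tag{10}
$$

Every cubic term omitted here is proportional to $\Gamma$. This includes the terms from the nonlinear relation between $r_\pm$ and $J_\pm$, and from differentiating the prefactor in Eq. (8).

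### B. Force operator

We next show that Eq. (10) is the complete quantum force $f=i[H,\Pi]$ to the required accuracy. By premise 3, $f$ is a sum of terms, each a coefficient $c(\Pi)$ times a product of $j$ fields $J_\pm(X)$ carrying $s$ derivatives in total. Here $J_\pm(X)$ is the smooth part of the field, that is, the mean of its values on the two sides of the dressing cloud. We normal order the fields and use symmetric (Weyl) ordering of $\Pi$ and $X$, so that $c$ is real. At temperature $T$ such a term scales as $T^d$, with dimension $d=j+s$. We need all terms with $d\le4$.

First, consider the product of time reversal and inversion. It leaves $H$, $\Pi$ and the values of $J_\pm$ unchanged, while it reverses $x$ and $t$. Hence $f$ is odd under it, and $s$ must be odd. This excludes, in particular, the term $\partial_xJ_+\partial_xJ_-$ of dimension four.

Second, the terms with $s=1$ are those that dominate in a coherent flow of fixed amplitude whose wavelength tends to infinity. They are therefore given by Eq. (10), with the exact dispersion $\varepsilon$. Fixing vertices by such a matching goes back to Refs. [1, 13].

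Third, the only other terms with $d\le4$ are $c(\Pi)\partial_x^3J_\pm$. Up to terms of higher dimension, $d/dt$ acts on $J_\pm$ as $(V\mp v)\partial_x$. These terms are thus total time derivatives, and we remove them by adding multiples of $\partial_x^2J_\pm$ to $\Pi$.

Consequently, the corrections to Eq. (10) either have $d=4$ and are proportional to $\Gamma$, or have $d\ge5$.

### C. Scattering rate

When no phonon overlaps with the impurity, $\Pi$ equals its momentum $P$. Therefore $\int dt\,f=P_{\rm out}-P_{\rm in}$. Taking matrix elements between incoming and outgoing states relates $f$ to the on-shell scattering matrix element, $\mathcal T_{fi}=if_{fi}/q$.

To leading order, $f_{fi}$ can be evaluated with free fields on the line $X=Vt$. The coupling linear in $J_\pm$, which need not be small, is already absorbed in $\Pi$. The anharmonicity of the liquid, the waves radiated by the impurity and the deflection of its path each add at least one field or derivative, and so cost a power of $T$. They produce no small denominators, because a phonon seen from the impurity has frequency $(v\mp V)k\sim T$ and linewidth $O(T^2)$.

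Let the right movers give the impurity the energy $vk_+$ and momentum $k_+$. Let the left movers give it the energy $vk_-$ and momentum $-k_-$. Negative $k_\pm$ means emission. The conservation laws $q=k_+-k_-$ and $qV=v(k_++k_-)$ yield

$$
k_\pm=\frac{V\pm v}{2v}\,q.\tag{11}
$$

In each term of Eq. (10) the time derivative acts on the entire left-moving factor. It gives $-i(v+V)k_-=iq(v^2-V^2)/2v$. Weyl ordering places the coefficients at the mean of the initial and final momenta. Thus $\mathcal T_{fi}$ is the matrix element of

$$
\mathcal O=\left(\Gamma+\tfrac12q\Gamma_P\right)J_+J_-+\tfrac12\Gamma_+J_+^2J_-+\tfrac12\Gamma_-J_+J_-^2 .\tag{12}
$$

The braces of coefficients in Eq. (12) amount to an effective amplitude of size $|\Gamma|+T$, and its error is $O[T(|\Gamma|+T)]$.

The three terms involve different numbers of right- and left-moving phonons and do not interfere. With $n_B(\omega)=(e^{\omega/T}-1)^{-1}$, the spectral density for absorption from $J_\pm$ is $S(k)=k\,n_B(vk)/2\pi$. For $J_\pm^2/2$, Wick's theorem and Eq. (A1) give

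$$
\frac12\int\frac{dk'}{2\pi}S(k')S(k-k')=S(k)\,\frac{k^2+4\pi^2T^2/v^2}{48\pi^2}.\tag{13}
$$

The thermal mean of $J_\pm^2$ adds only a total derivative to $f$. The golden rule then reads

$$
W=\int\frac{dk_+dk_-}{2\pi}\,S(k_+)S(k_-)\,\mathcal A\;\delta(qV-vk_+-vk_-)\,\delta(q-k_++k_-),
$$

where

$$
\mathcal A=\left(\Gamma+\tfrac12q\Gamma_P\right)^2+\sum_\pm\Gamma_\pm^2\,\frac{k_\pm^2+4\pi^2T^2/v^2}{48\pi^2}.\tag{14}
$$

Carrying out the integrals, we obtain

$$
W(P,q)=\frac{v^2-V^2}{64\pi^3v^3}\,q^2B(q)\,\mathcal A,\tag{15}
$$

$$
B(q)=n_B\!\left(\frac{v+V}{2}q\right)\left[1+n_B\!\left(\frac{v-V}{2}q\right)\right].\tag{16}
$$

Keeping only $\Gamma^2$ in $\mathcal A$ returns the rate of Ref. [6].

## IV. Friction force

We insert Eq. (15) into Eq. (3) and denote $I_j=\int dq\,q^jB(q)$. These moments scale as $T^{j+1}$ and are given in Appendix A. The result is

$$
\begin{aligned}
F=\frac{v^2-V^2}{64\pi^3v^3}\Bigg\{&I_3\left[\Gamma^2+\frac{T^2(\Gamma_+^2+\Gamma_-^2)}{12v^2}\right]+I_4\,\Gamma\,\Gamma_P\\
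&+I_5\left[\frac{\Gamma_P^2}{4}+\frac{(v+V)^2\Gamma_+^2+(v-V)^2\Gamma_-^2}{192\pi^2v^2}\right]\Bigg\},
\end{aligned}\tag{17}
$$

with an error $O[T^5(|\Gamma|+T)^2]$. For $|\Gamma|\gg T$ the first term gives the known force [5, 6],

$$
F=-\frac{2\pi}{15}\,\Gamma^2T^4\,\frac{V(v^2+V^2)}{v^2(v^2-V^2)^3}.
$$

For $|\Gamma|\sim T$ all terms of Eq. (17) are of order $T^6$, while the error is of order $T^7$. Equation (17) thus describes the entire crossover. At $\Gamma=0$ it becomes

$$
\begin{aligned}
F=-\frac{\pi\,T^6\,V}{90\,v^4(v^2-V^2)^3}\Bigg\{&(v^2+V^2)(\Gamma_+^2+\Gamma_-^2)+\frac{5(3v^2+V^2)(v^2+3V^2)}{21(v^2-V^2)^2}\\
&\times\left[(v+V)^2\Gamma_+^2+(v-V)^2\Gamma_-^2+48\pi^2v^2\Gamma_P^2\right]\Bigg\}.
\end{aligned}\tag{18}
$$

The expression in braces is a sum of squares. By Eq. (9), it vanishes only if $\partial_P\Gamma=\partial_n\Gamma=0$. Hence **at every simple zero of $\Gamma(P,n)$ the force on a moving impurity is proportional to $T^6$, whatever the interactions.** The coefficient follows from $\varepsilon(P,n)$ and $\mu(n)$ through Eqs. (4)–(6), (8) and (9). At a zero where both derivatives vanish, the force is $O(T^8)$.

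For a slow impurity we write $\varepsilon=\varepsilon_0+P^2/2M^*+\dots$ and, by parity, $\Gamma=\Gamma_0+\Gamma_2P^2/2+\dots$. At $P=0$ we have $\lambda_\pm=\mp\mathcal M$ and $\partial_p\lambda_\pm=(1-\mathcal M/M^*)/v$. Therefore

$$
\Gamma_0=\frac{\pi v}{mn}\left(\mathcal M-\frac{\mathcal M^2}{M^*}-n\,\partial_n\mathcal M\right),\tag{19}
$$

and $\Gamma_\pm=\sqrt K\,\partial_n\Gamma_0$. At a zero of $\Gamma_0$, the limit $V\to0$ of Eq. (18) is

$$
F=-\frac{4\pi K}{105}\,\frac{(\partial_n\Gamma_0)^2}{v^8}\,T^6V.\tag{20}
$$

## V. Weakly coupled impurity

### A. Arbitrary liquid

For a weak contact coupling $G\delta(x)$, the dispersion is $\varepsilon=P^2/2M+Gn+O(G^2)$. Only the last term of Eq. (B2) contributes at first order, and

$$
\Gamma=\frac{2Gv^2\,\partial_nK}{v^2-V^2}+O(G^2).\tag{21}
$$

Each nondegenerate extremum of $K(n)$ therefore produces a simple zero of $\Gamma$, displaced in density by $O(G)$. At this zero, $\Gamma_P=O(G^2)$ and $\Gamma_\pm=2Gv^2\sqrt K\,\partial_n^2K/(v^2-V^2)$. Equation (18) gives

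$$
F=-\frac{16\pi}{945}\,G^2K(\partial_n^2K)^2\,T^6\,\frac{V(v^2+V^2)(9v^4+2v^2V^2+9V^4)}{(v^2-V^2)^7}.\tag{22}
$$

This holds for any impurity mass and any interaction within the liquid.

### B. Weakly interacting fermions

This limit provides an independent test, since Ref. [9] treats it by expanding the microscopic $T$-matrix. Let $U_q$ be the Fourier transform of $U$, and let $p_F=\pi n$. Appendix B gives

$$
\Gamma=\frac{G}{m(v^2-V^2)}\left[U_0-U_{2p_F}+2p_FU'_{2p_F}+\frac{\tilde G\,p_F^2}{p_F^2-P^2}\right],\qquad\tilde G=G\,\frac{M^2-m^2}{mM}.\tag{23}
$$

To leading order $K=1$ and $\lambda_\pm=\mp M$, so that $\Gamma_\pm=\pi[\partial_{p_F}\mp(M/m)\partial_P]\Gamma$. At a zero of Eq. (23) with $P\ll p_F$,

$$
\Gamma_\pm=\frac{2\pi G}{m(v^2-V^2)}\left[2p_FU''_{2p_F}-\frac{\tilde GP(mP\pm Mp_F)}{mp_F^3}\right],\qquad
\Gamma_P=\frac{2G\tilde GP}{mp_F^2(v^2-V^2)}.\tag{24}
$$

In fermionic variables, $\pi J_\pm^2$ is the density of $\pm p-p_F$ at the corresponding Fermi point. For incoming fermions with $p_1\approx p_F$ and $p_2\approx-p_F$ in a system of length $L$, Eq. (12) therefore predicts the matrix element

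$$
L^2t=\frac q2\Gamma_P+\frac{\Gamma_+}{2\pi}\left(p_1-p_F-\frac{k_+}{2}\right)-\frac{\Gamma_-}{2\pi}\left(p_2+p_F+\frac{k_-}{2}\right).
$$

With Eqs. (11) and (24), this reproduces all three coefficients $\alpha$, $\beta$ and $\gamma$ found in Sec. III A of Ref. [9]. Likewise, Eq. (20) reduces to the force obtained there,

$$
F=-\frac{64\pi^3}{105}\,\frac{G^2(U''_{2p_F})^2}{v^{10}}\,T^6V .
$$

## VI. Bosons at arbitrary repulsion

We turn to the Lieb-Liniger gas [14], $U=g\delta(x)$, with a contact impurity coupling $G$. We use the notation $\gamma=mg/n$, $\eta=G/g$ and $z=M/m$, and consider $V\to0$. At the zeros studied below $\mathcal M$ is small. The term $\mathcal M^2/M^*$ in Eq. (19) is then negligible, and only $\varepsilon_0(n)$ is needed.

### A. Vicinity of the Yang-Gaudin point

At $\eta=z=1$ the ground state is that of identical bosons. Thus $\varepsilon_0=\mu$ and $\mathcal M=0$. Let $n^2e(\gamma)/2m$ be the Lieb-Liniger energy per particle. By the Hellmann-Feynman theorem, the impurity has interaction energy $n^2\gamma e'/m$ and kinetic energy $n^2(e-\gamma e')/2m$. To first order in $\delta\eta=\eta-1$ and $\delta z=z-1$,

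$$
\varepsilon_0=\mu+\frac{n^2}{m}\left[\gamma e'\,\delta\eta-\tfrac12(e-\gamma e')\,\delta z\right].
$$

We have $\mathcal M/m=z-\partial_n\varepsilon_0/\partial_n\mu$ and $\partial_n\mu=n(6e-4\gamma e'+\gamma^2e'')/2m$. It follows that

$$
\frac{\mathcal M}{m}=\frac{4\delta z-(3\delta\eta+\delta z)\varphi}{3},\qquad\varphi(\gamma)=\frac{2(\gamma e'-\gamma^2e'')}{6e-4\gamma e'+\gamma^2e''}.\tag{25}
$$

Since $n\partial_n=-\gamma\partial_\gamma$ on functions of $\gamma$, Eq. (19) gives

$$
\Gamma_0=\frac{\pi v}{3n}\left[4\delta z-(3\delta\eta+\delta z)\,h(\gamma)\right],\qquad h=\frac{d(\gamma\varphi)}{d\gamma}.\tag{26}
$$

Wherever $h\ne0$, a line of zeros of $\Gamma_0$ passes through the integrable point in the direction $3\delta\eta+\delta z=4\delta z/h$. On this line $n\partial_n\Gamma_0=(4\pi v/3n)\,\delta z\,\gamma h'/h$. Equation (20) then yields

$$
F=-\frac{64\pi^7}{945K^3}\left(\frac Mm-1\right)^2\left(\frac{d\ln|h|}{d\ln\gamma}\right)^2\frac{T^6V}{m^4v^{10}}.\tag{27}
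$$

This result is of leading order in the detuning but exact in $\gamma$. In particular, the impurity coupling $G\approx g$ can be arbitrarily strong.

The known expansions [14, 15] are $e=\gamma-4\gamma^{3/2}/3\pi+\dots$ for $\gamma\ll1$ and $e=(\pi^2/3)[(1+2/\gamma)^{-2}+32\pi^2/15\gamma^3+\dots]$ for $\gamma\gg1$. They give

$$
h\simeq1-\frac{3\sqrt\gamma}{4\pi}\quad(\gamma\ll1),\qquad h\simeq\frac{64\pi^2}{3\gamma^3}\quad(\gamma\gg1).
$$

The function $e(\gamma)$ is analytic for $\gamma>0$ [14], so $h$ is analytic and not constant. The $T^6$ law is therefore realized at every repulsion, except possibly at isolated values of $\gamma$.

### B. Weak repulsion and arbitrary mass ratio

For $\gamma\ll1$ at fixed $\eta$ and $z$, we have $\mu=gn(1-\sqrt\gamma/\pi)$. The impurity energy follows from the standard second-order calculation with the Bogoliubov spectrum $\omega_k$:

$$
\varepsilon_0=Gn-G^2n\int\frac{dk}{2\pi}\,\frac{k^2/2m\omega_k}{\omega_k+k^2/2M}=Gn\left(1-\frac{\eta A\sqrt\gamma}{\pi}\right),
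$$

$$
A(z)=\int_0^\infty\frac{d\theta}{\cosh\theta+z^{-1}\sinh\theta}.
$$

Here we substituted $k=2mv\sinh\theta$. Hence $\mathcal M/m=z-\eta-\eta(1-\eta A)\sqrt\gamma/2\pi$. For $z-\eta=O(\sqrt\gamma)$, Eq. (19) becomes

$$
\Gamma_0=\frac{\pi v}{n}\left[z-\eta-\frac{3\sqrt\gamma}{4\pi}\,\eta(1-\eta A)\right].\tag{28}
$$

Without the last term the zero lies at $G/g=M/m$ for all densities, which explains why no $T^6$ term appears in Ref. [8]. The quantum correction makes the zero simple, with $n\partial_n\Gamma_0=(3v\sqrt\gamma/8n)\,z(1-zA)$. We find

$$
F=-\frac{3\pi^2}{560}\,\gamma^{5/2}z^2\left[1-zA(z)\right]^2\frac{T^6V}{m^4v^{10}}.\tag{29}
$$

The function $zA(z)$ is increasing and equals $1$ at $z=1$, so this force is nonzero for all $M\ne m$. Near $z=1$ we have $zA\simeq1+4\delta z/3$, and Eqs. (27) and (29) agree.

Equation (29) is the asymptote at $T\to0$ that replaces the law $F\sim-\gamma T^8V/m^6v^{14}$ of Ref. [8]. The two expressions are comparable at $T\sim\gamma^{3/4}mv^2$.

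## VII. Mobility

A thermalized impurity has $P^2\sim M^*T$. Near a zero of $\Gamma_0$, the term $\Gamma_2P^2/2$ is then as large as the three-phonon amplitudes. The mobility is consequently not given by the inverse of the friction coefficient in Eq. (20).

The momentum transfer $q\sim T/v$ is small compared with $\sqrt{M^*T}$, and the rate (15) obeys detailed balance. Under a weak external force $\mathcal F$, the momentum distribution therefore satisfies

$$
\partial_t\rho+\mathcal F\partial_P\rho=\partial_P\left[D\left(\partial_P\rho+V\rho/T\right)\right].
$$

Using the even moments of Appendix A, we obtain to leading order

$$
D=\frac12\int dq\,q^2W=\frac{2\pi T^5}{15v^6}\left[\left(\Gamma_0+\tfrac12\Gamma_2P^2\right)^2+\Delta^2\right],\qquad\Delta=\sqrt{\frac{2K}{7}}\,\frac{T|\partial_n\Gamma_0|}{v}.\tag{30}
$$

Write $\rho=\rho_0(1+\phi)$, where $\rho_0$ is the Maxwell distribution. The stationary equation gives $\partial_P\phi=\mathcal F/D$. The mean velocity is $\int dP\,V\rho_0\phi=T\mathcal F\langle1/D\rangle$, so the mobility is $\sigma=T\langle1/D\rangle$. By Eq. (A4),

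$$
\sigma=\frac{15v^6}{2\pi T^4\Delta^2}\;\mathrm{Im}\,\frac{\sqrt\pi\,e^{\chi^2}\,\mathrm{erfc}\,\chi}{2\kappa\chi},\qquad
\chi=\sqrt{\frac{\Gamma_0/\Delta-i}{2\kappa}},\qquad\kappa=\frac{M^*\Gamma_2T}{2\Delta},\tag{31}
$$

with $\mathrm{Re}\,\chi>0$.

The parameter $\kappa$ does not depend on temperature. As $\Gamma_0$ is tuned through zero, the mobility thus passes through a peak of width proportional to $T$ and height proportional to $T^{-6}$. The peak is a Lorentzian for $\kappa=0$ and is skewed otherwise. The asymmetry is present even in the perturbative regime. For the strongly repulsive bosons of Ref. [9], $U_q\propto q^2$, and Eq. (23) gives $|\kappa|=\sqrt{14}\,M/4\pi m$.

## VIII. Conclusions and discussion

We have shown that the $T^6$ friction law of Ref. [9] requires neither weak interaction in the liquid nor weak impurity coupling. It holds at every simple zero of the backscattering amplitude. Its coefficient and the crossover to the $T^4$ law are fixed by zero-temperature data, because the three-phonon amplitudes at the zero are derivatives of the two-phonon one. The derivation is carried out in the low-energy effective theory of Sec. II, with errors estimated by power counting.

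The result cannot be extended to the next even order using the dispersion alone. To first order in a potential $G(x)$ of finite range, $\varepsilon$ depends only on $G_{q=0}$, whereas the amplitude is proportional to $G_q$. The corrections of order $T^2$ to the amplitude thus contain new information. We have not determined them, nor the $T^8$ coefficient at a degenerate zero.

The classification of Sec. III B also accounts for the weakness of scattering that involves only one chirality. Every such term in $f$ with an odd number of derivatives and $d\le5$ is a total derivative. The first one that is not is $(\partial_xJ_\pm)^3$, with $d=6$. A term of dimension $d$ contributes $T^{2d-1}$ to the momentum diffusion coefficient and $T^{2d-2}$ to the force. These processes therefore start at order $T^{10}$ at any interaction, which is the power found perturbatively in Ref. [9].

Finally, a zero of $\Gamma$ can be reached without tuning the couplings. Equation (23), for example, changes sign at a finite momentum $P_0$ for an open set of parameters, and a decelerating impurity has to pass through it. In the region $|P-P_0|\lesssim T/v$, rescaling $P-P_0$ and $q$ by $T$ in Eq. (15) leaves a single time scale, proportional to $T^{-5}$. Elsewhere the momentum relaxes on the scale $T^{-4}$. Such a bottleneck, like the peak (31), could be sought with ultracold atoms.

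## Appendix A: Useful integrals

Equation (13) uses

$$
\int_{-\infty}^\infty dx\,x(\omega-x)\,n_B(x)\,n_B(\omega-x)=\frac{\omega(\omega^2+4\pi^2T^2)}{6}\,n_B(\omega).\tag{A1}
$$

For $q>0$, let $b_\pm=n_B[(v\pm V)q/2]$. Then $B(q)-B(-q)=b_+-b_-$ and $B(q)+B(-q)=b_++b_-+2b_+b_-$. The odd moments are therefore elementary:

$$
I_j=j!\,\zeta(j+1)\,(2T)^{j+1}\left[(v+V)^{-j-1}-(v-V)^{-j-1}\right].
$$

In particular,

$$
I_3=-\frac{128\pi^4T^4}{15}\,\frac{vV(v^2+V^2)}{(v^2-V^2)^4},\qquad
I_5=-\frac{2048\pi^6T^6}{63}\,\frac{vV(3v^2+V^2)(v^2+3V^2)}{(v^2-V^2)^6}.\tag{A2}
$$

For even $j$,

$$
I_j=\frac12\int_0^\infty dq\,q^j\left[\coth\frac{(v+V)q}{4T}\coth\frac{(v-V)q}{4T}-1\right],\tag{A3}
$$

which equals $2\,j!\,\zeta(j)(2T/v)^{j+1}$ at $V=0$.

For a standard Gaussian variable $y$ and $\mathrm{Re}\,\chi>0$,

$$
\left\langle\frac{1}{y^2+2\chi^2}\right\rangle=\frac{\sqrt\pi\,e^{\chi^2}\,\mathrm{erfc}\,\chi}{2\chi}.\tag{A4}
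$$

Equation (31) follows by setting $P=y\sqrt{M^*T}$ and using $(x^2+1)^{-1}=\mathrm{Im}\,(x-i)^{-1}$.

## Appendix B: The amplitude in the laboratory frame

Since $P=p+M(r_+-r_-)$, Eq. (5) is equivalent to

$$
\dot P=\sum_\pm\frac{\partial E/\partial r_\pm}{u\pm v-\dot X}\,\dot r_\pm .
$$

The commutator (6) can be evaluated in these variables. From $n/v=mK/\pi$ we have

$$
\frac{\partial^2n}{\partial r_+\partial r_-}=\frac{n^2}{v^2}\frac{\partial_nK}{K},\qquad\frac{\partial(u\pm v)}{\partial r_\mp}=\mp\frac{n\,\partial_nK}{K}.\tag{B1}
$$

Let the subscripts $\pm$ on $E$ and on $V=\partial_PE$ denote the derivatives $\sqrt K[\partial_n\pm(v/n)\partial_u]$ at fixed $P$, with the coefficients held constant. Inserting Eq. (B1) into Eqs. (6) and (8) gives

$$
\Gamma=E_{+-}+\frac{E_+V_-}{v-V}-\frac{E_-V_+}{v+V}-\frac{E_+E_-\,\partial_PV}{v^2-V^2}+\frac{v\,\partial_nK}{\sqrt K}\left(\frac{E_+}{v-V}+\frac{E_-}{v+V}\right).\tag{B2}
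$$

This equals $-K\Upsilon_Q/(v^2-V^2)$, where $\Upsilon_Q$ is given by Eq. (50) of Ref. [6]. For $E=P^2/2M+Gn$ we have $E_\pm=G\sqrt K$, and the last term gives Eq. (21).

For weakly interacting fermions, $K=1-m(U_0-U_{2p_F})/2\pi p_F$. Substituting this into Eq. (21) gives the terms of Eq. (23) that contain $U$.

The terms of order $G^2$ can be evaluated for free fermions filling the interval $[p_-,p_+]$. The second-order energy is

$$
E^{(2)}=-G^2\int_{k\in[p_-,p_+]}\frac{dk}{2\pi}\int_{k'\notin[p_-,p_+]}\frac{dk'}{2\pi}\left[\frac{k'^2-k^2}{2m}+\frac{(P+k-k')^2-P^2}{2M}\right]^{-1}.
$$

The subscripts $\pm$ now stand for $\pm2\pi\,\partial/\partial p_\pm$. The mixed derivative selects $(k,k')=(\pm p_F,\mp p_F)$ and gives $E_{+-}=G^2M/(p_F^2-P^2)$. The fourth term of Eq. (B2) adds $-G^2/[M(v^2-V^2)]$, and the second and third terms are $O(G^3)$. The sum is the term of Eq. (23) proportional to $\tilde G$.
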